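\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newenvironment{demo}{\noindent {\sl Proof}. \ }{\hfill$\square$ \bigskip}
\newtheorem{stheorem}{Theorem }[subsection]
\newtheorem{sdefin}[stheorem]{Definition }
\newtheorem{sprop}[stheorem]{Proposition }
\newtheorem{slemma}[stheorem]{Lemma }

\numberwithin{equation}{section}

\def\half{\frac{1}{2}}
\def\noi{\noindent}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ep{\varepsilon}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cN{{\cal N}}
\def\cT{{\cal T}}
\def\Hess{\mathop{\rm Hess}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}

\begin{document}

\title{Backward Stochastic Differential Equations without Solution in Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\centerline{\small{\bf Abstract}}

\begin{center}
\begin{minipage}[c]{340pt}
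{\small
We show that a random variable in a compact convex domain of a manifold
need not be the terminal value of a martingale in this domain. The first
example is a Riemannian metric on $\R^6$, Euclidean outside a ball, for
which $|x|^2$ is convex; existence fails on every time interval. The second
is a connection on $\R^{10}$ with the same convexity, and a terminal value
which is a smooth periodic function of a real Brownian motion. Thus an
invariant ball does not make a system of quadratic BSDEs solvable, even for
smooth Markovian data. We deduce that a bounded smooth solution of a
semilinear parabolic system in one space dimension may have no continuation
as a weak solution.}
\end{minipage}
\end{center}

\bigskip

\section{Introduction}

\subsection{Martingales with prescribed terminal value}

Let $(W_t)_{0\le t\le T}$ be a Brownian motion in $\R^d$, $d\ge1$, and let
$(\cF_t)$ be its completed natural filtration. We regard a smooth symmetric
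connection on $\R^n$ as a family of symmetric bilinear maps
$\Gamma(x):\R^n\times\R^n\to\R^n$. Finding a $\Gamma$-martingale which ends
at a given $\cF_T$-measurable variable $U$ amounts to solving the backward
stochastic differential equation (BSDE)
$$(M)\ \left\{
\begin{array}{l}
dX_t=Z_t\,dW_t-\half\sum_{i=1}^d\Gamma(X_t)(Z^i_t,Z^i_t)\,dt\\[2pt]
X_T=U,
\end{array}\right.$$
where the $Z^i$ are the columns of $Z$. The variable $X_t$ is the nonlinear
substitute for $\E[U|\cF_t]$. When $U$ is a function of $W_T$, equation
$(M)$ represents the heat flow for harmonic maps.

If $\chi$ is a convex function for the connection, then $\chi(X)$ is a local
submartingale. A bounded solution which ends in $\{\chi\le c\}$ therefore
stays in this set. This raises the basic existence question of the theory.

\medskip
\noi $(Q)$ {\it Let $\chi$ be a smooth convex function with compact
connected sublevel sets. Is every random variable with values in
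$\{\chi\le c\}$ the terminal value of a martingale in this set?}
\medskip

In the language of BSDEs, $(Q)$ asks whether the {\it a priori} bound given
by an invariant region is enough to solve a system with quadratic growth.
For a single equation it is, by the work of Kobylanski \cite{kob}. The
solvability of systems is one of the problems listed by Peng \cite{peng}.
The purpose of this paper is to answer $(Q)$ in the negative.

\subsection{Earlier work and method}

Positive answers are known under stronger assumptions. Kendall \cite{ken90},
Picard \cite{pic}, Darling \cite{dar} and Arnaudon \cite{arn} use curvature
bounds, or a convex function on the product manifold vanishing only on the
diagonal. Blache \cite{bla1,bla2} extended this theory to equations with a
drift; the existence theorem of \cite{bla1} assumes both such a function and
the strict convexity of $\chi$. See also \cite{hr} for a result with a
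smallness condition, and \cite{acnr} for domains with boundary. These
hypotheses give uniqueness as well, a property which may fail even when
geodesics are unique \cite{ken92}.

Existence is more robust than uniqueness. Xing and \v Zitkovi\'c \cite{xz}
obtained it for H\"older functions of a nondegenerate diffusion from an
{\it a priori} bound and a Lyapunov function, of which a strictly convex
$\chi$ is the model. Wang \cite{wang} recently obtained it for all bounded
terminal values in a family of two-dimensional systems where uniqueness
generally fails.

On the negative side, Frei and dos Reis \cite{fdr} gave a quadratic system
without solution. There an exponential moment is infinite, so that one
component would itself be infinite; an invariant ball excludes this. Bounded
solutions of the harmonic map flow can develop singularities \cite{cdy}, but
these flows continue as weak solutions \cite{str}. We know of no earlier
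example of nonexistence in a compact convex domain.

\medskip
Our examples start from an idea of Bangert and R\"ottgen \cite{br}. To answer
a question on isoperimetric inequalities, they deformed the metric of a ball
of $\R^4$ so that the concentric spheres stay convex while the lines of an
irrational foliation of a torus become geodesics. Near such lines we build a
martingale on $]0;T]$ whose quadratic variation diverges at time $0$.

This alone proves nothing, because some other martingale might have the same
terminal value. Along a closed geodesic there always is one: take a bounded
determination of the terminal angle and its conditional expectations. The
main point is therefore a uniqueness theorem, in a domain which has no
strictly convex function. We obtain it when the slope of the foliation is
badly approximable and the deformation is confined to a thin tube.

Section \ref{sec2} constructs the connections and Section \ref{sec3} proves
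uniqueness. The nonexistence theorems follow in Section \ref{sec4}.
Section \ref{sec5} contains the application to PDEs and some comments.

\subsection{Notations and conventions}

By Brownian scaling we take $T=1$. The Euclidean norm is $|\cdot|$, and
$$K=\{x\in\R^n:\ |x|\le4\}.$$
All our connections vanish outside a compact subset of the interior of $K$.
The Hessian of a function $h$ is the quadratic form
$$\Hess h(x)(v,v)=D^2h(x)(v,v)-Dh(x)\,\Gamma(x)(v,v),$$
and $h$ is convex if $\Hess h\ge0$. Inequalities between quadratic forms,
including those with absolute values, are meant on each tangent vector.

We allow any filtration $(\cG_t)$ satisfying the usual conditions for which
$W$ is a Brownian motion, so that weak solutions of $(M)$ are covered too. A
continuous semimartingale $X$ is a $\Gamma$-martingale if
$h(X)-\half\int\Hess h(dX,dX)$ is a local martingale for every smooth $h$.
It is enough to check this for local coordinates (see \cite{eme}). We write
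$\langle X\rangle$ for the sum of the quadratic variations of the components
of $X$.

Some integrability must be required, since already in $\R$ every $U$ is the
terminal value of a local martingale starting from any given point
\cite{dud}. We use class (D). This contains the bounded martingales and,
when $U$ is bounded, the solutions of $(M)$ with
$\E\int_0^1|Z_t|^2dt<\infty$.

\begin{slemma}\label{bound}
A $\Gamma$-martingale of class (D) whose terminal value is in $K$ remains
in $K$.
\end{slemma}

\begin{demo}
Let $h$ be a smooth convex nondecreasing function of $|x|$, with linear
growth, which vanishes exactly on $K$. Since $\Gamma=0$ outside $K$, the
function $h$ is convex for $\Gamma$. Thus $h(X)$ is a nonnegative
submartingale with terminal value $0$.
\end{demo}

\subsection{The main results}

\begin{stheorem}\label{thA}
For every $n\ge6$ there is a smooth Riemannian metric on $\R^n$, Euclidean
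outside a compact subset of the interior of $K$, whose Levi-Civita
connection has the following properties.

\noi (i) The function $|x|^2$ is convex.

\noi (ii) There is a $K$-valued $\cF_1$-measurable variable $U$ such that,
whatever $t<1$, no $\Gamma$-martingale of class (D) on $[t;1]$ has terminal
value $U$.

\noi (iii) Such a $U$ can be obtained from any $K$-valued $\cF_1$-measurable
variable by changing it on an event of arbitrarily small probability.
\end{stheorem}

The terminal value in this theorem is only measurable. If the connection is
not required to be Riemannian, then smooth Markovian data do not help.

\begin{stheorem}\label{thB}
For every $n\ge10$ there are a smooth compactly supported connection
$\Gamma$ on $\R^n$ and a smooth $2\pi$-periodic map $\Phi:\R\to K$ with the
following properties.

\noi (i) The function $|x|^2$ is convex, that is
\begin{equation}\label{onesided}
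x\cdot\Gamma(x)(v,v)\le|v|^2\qquad\hbox{for all }x,v\in\R^n.
\end{equation}

\noi (ii) No $\Gamma$-martingale of class (D) on $[0;1]$ has terminal value
$U=\Phi(W^1_1)$.

\noi (iii) On each interval $[t_0;1]$ with $t_0>0$, equation $(M)$ with this
terminal value has exactly one solution of class (D), and
$|Z_t|^2=e^t(1+t^{-4})$.
\end{stheorem}

\section{Construction and preliminary results}
\label{sec2}

The two examples are built together. We take $m=2$ for Theorem \ref{thA} and
$m=4$ for Theorem \ref{thB}, so that $n\ge2m+2$. The construction depends on
a small parameter $\ep>0$. The letters $c$ and $C$ denote positive constants
which do not depend on $\ep$.

\subsection{Coordinates around a torus}

Write $x=(z,w,q)\in\C^m\times\R^{n-2m-2}\times\C$, and put
$$z_j=(1+p_j)e^{i\varphi_j},\qquad p=(p_1,\dots,p_m,w).$$
Then $(p,\varphi,q)$ are coordinates on $\cN=\{|p|<1/2\}$, the angles being
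defined modulo $2\pi$. This set is a neighbourhood of
$\Sigma=\{p=0\}=\T^m\times\C$. We also use orthonormal linear coordinates
$p=(s,\rho)$ whose first member is $s=(p_1+\dots+p_m)/\sqrt m$.
For $q_0\in\C$ let
\begin{equation}\label{chi}
\chi_{q_0}(x)=\half\left(|z|^2+|w|^2+|q-q_0|^2\right)
=\frac m2+\sqrt m\,s+\half|p|^2+\half|q-q_0|^2 .
\end{equation}
In particular $\chi_0=|x|^2/2$.

With $\gamma=(1+\sqrt5)/2$, we rotate the angles by setting, for
$1\le j\le m/2$,
$$\theta_j=\frac{\varphi_{2j-1}+\gamma\varphi_{2j}}{\sqrt{1+\gamma^2}},\qquad
a_j=\frac{\gamma\varphi_{2j-1}-\varphi_{2j}}{\sqrt{1+\gamma^2}}.$$
Thus $|d\varphi|^2=|d\theta|^2+|da|^2$, and the pair
$(\theta,a)\in\R^{m/2}\times\R^{m/2}$ is defined modulo a lattice $\Lambda$.

\begin{slemma}\label{lattice}
Every nonzero $(\theta,a)\in\Lambda$ satisfies $|\theta|\,|a|\ge1$.
\end{slemma}

\begin{demo}
For some $j$ we have $(\varphi_{2j-1},\varphi_{2j})=2\pi(k,l)$, where the
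integers $k,l$ are not both zero. Since $\gamma^2-1=\gamma$, we get
$\theta_ja_j=4\pi^2(k^2+kl-l^2)/\sqrt5$. The integer $k^2+kl-l^2$ is not
zero, because $\gamma$ is irrational.
\end{demo}

\subsection{The metric and the connection}

We use the rescaled variable $P=p/\ep$, with coordinates $P=(S,\varrho)$.
Fix a smooth function $\eta(P,q)\in[0;1]$ which equals $1$ on
$\{|P|\le1,|q|\le2\}$ and is supported in $\{|P|\le2,|q|\le3\}$.

\medskip
{\it The metric in the variables $(p,q)$.} For $0<b\le1/8$ and $\ep\le1$, put
$$g_0=|dp|^2+H\,|dq|^2,\qquad H=1-2bs\,\eta(p/\ep,q).$$
We have $H\ge1/2$, and the first derivatives of $H$ are bounded by $b$ times
a constant depending only on $\eta$. The same is then true of the
Christoffel symbols of $g_0$. In view of \eqref{chi}, we can fix $b>0$,
independently of $\ep$, so that
\begin{equation}\label{base}
\Hess^{g_0}\chi_{q_0}\ge\half\left(|dp|^2+|dq|^2\right)
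\qquad\hbox{for }|p|\le1/2,\ |q|\le3,\ |q_0|\le2 .
\end{equation}

{\it The metric in the angles.} Fix a smooth function $\alpha$ on $\C$,
positive off the unit circle and constant outside a compact set, such that
$$\alpha(q)=b\left(\log|q|^2\right)^4\qquad\hbox{for }1/2\le|q|\le2 .$$
It satisfies $|D\alpha|\le C\sqrt\alpha$. Consider the quadratic forms
$$A_0(P)=\sum_{j=1}^mP_j\,d\varphi_j^2,\qquad
A_1(P,q)=f(P,q)\,|d\theta|^2+S\,|da|^2,$$
where $f=S^3/3+S(|\varrho|^2+\alpha(q))$. Their derivatives in $S$ are
\begin{equation}\label{derA}
\partial_SA_0=\frac{|d\varphi|^2}{\sqrt m},\qquad
\partial_SA_1=\left(|P|^2+\alpha(q)\right)|d\theta|^2+|da|^2 .
\end{equation}

\begin{slemma}\label{interp}
There are a number $R\ge2$ and a smooth family $A(P,q)$ of quadratic forms
in $d\varphi$ such that

\noi (i) $A=A_1$ if $|P|\le1$ and $|q|\le2$;

\noi (ii) $A=A_0$ if $|P|\ge R$ or $|q|\ge3$;

\noi (iii) $\partial_SA\ge c\,|d\varphi|^2$ if $|P|\ge1$ or $|q|\ge2$.
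\end{slemma}

\begin{demo}
Put
$$A_2(S,\varrho,q)=-\eta(0,\varrho,q)A_0(0,\varrho)
+\int_0^S\big(\eta\,\partial_S(A_1-A_0)\big)(S',\varrho,q)\,dS'.$$
This family is bounded, and vanishes if $|\varrho|\ge2$ or $|q|\ge3$. Since
$A_1=0$ for $S=0$, it equals $A_1-A_0$ on the set in (i). Let $\zeta$ be a
smooth function equal to $1$ on $[-1;1]$ and supported in $[-2;2]$. For
$R'\ge2$ set $A=A_0+\zeta(S/R')A_2$. Then (i) and (ii) hold with $R=2R'+2$.

For $|S|\le R'$ we have
$\partial_SA=\eta\,\partial_SA_1+(1-\eta)\partial_SA_0$, and (iii) follows
from \eqref{derA}. For $|S|\ge R'$ we have
$\partial_SA=\partial_SA_0+\zeta'(S/R')A_2/R'$, and (iii) holds if $R'$ is
large.
\end{demo}

Define the tube and its core by
$$\cT=\{|p|\le R\ep,\ |q|\le3\},\qquad \cT_0=\{|p|<\ep,\ |q|<2\}.$$
We assume $R\ep<1/4$, so that $\cT$ lies in the interior of $K$. On $\cN$
let
$$g=g_0+G,\qquad G=|d\varphi|^2+2\ep A(p/\ep,q)
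+\big(1-\eta(p/\ep,q)\big)\sum_{j=1}^mp_j^2\,d\varphi_j^2 .$$
Outside $\cT$ this is $|dp|^2+|dq|^2+\sum(1+p_j)^2d\varphi_j^2$, the
Euclidean metric, by which we extend $g$ to $\R^n$. On $\cT$ we have
\begin{equation}\label{Gest}
G=|d\varphi|^2+O(\ep),\qquad \partial_pG=2\partial_PA+O(\ep),\qquad
\partial_qG=O(\ep).
\end{equation}
So $g$ is a Riemannian metric for small $\ep$. On the core it reads
\begin{equation}\label{core}
g=|dp|^2+(1-2bs)|dq|^2+E\,|d\theta|^2+(1+2s)|da|^2,\qquad
E=1+2\ep f(p/\ep,q).
\end{equation}

{\it The connection.} Let $\Gamma^g$ be the Levi-Civita connection of $g$,
and put
$$\Gamma(v,v)=\Gamma^g(v,v)
+\eta(p/\ep,q)\,|d\theta(v)|^2\sum_jk_j(q)\frac\partial{\partial\theta_j}.$$
For $m=2$ we take $k=0$, so that $\Gamma=\Gamma^g$. For $m=4$ we identify
the plane of the variable $\theta$ with $\C$, and we fix a smooth map
$k:\C\to\C$ such that
$$k(q)=\frac{4\,q\log|q|^2}{|q|^2}\qquad\hbox{for }1/2\le|q|\le2 .$$
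In both cases $|k|\le C\alpha^{1/4}$ for $|q|\le3$. The added term does not
change the Hessian of a function of $(p,a,q)$.

\subsection{Estimates of the Hessians}

On $\cN$ we introduce the function and the quadratic form
$$F=\min\left(1,\ \frac{|p|^2}{\ep^2}+\alpha(q)\right),\qquad
Q=F\,|d\theta|^2+|da|^2+|dp|^2+|dq|^2 .$$
The function $F$ vanishes only on $\{p=0,|q|=1\}$, and $F\ge c$ outside
$\cT_0$.

\begin{sprop}\label{hess}
For all small $\ep$ the following assertions hold.

\noi (i) The Christoffel symbols of $\Gamma$ are bounded by $C$, both in
Cartesian coordinates and in the coordinates $(p,\varphi,q)$ on $\cN$. The
former vanish outside $\cT$.

\noi (ii) There is $c_1>0$, independent of $\ep$, such that
$\Hess\chi_{q_0}\ge c_1Q$ on $\cN$ for all $|q_0|\le2$. In particular
$\chi_{q_0}$ is convex on $\R^n$.

\noi (iii) On $\cN$,
$$|\Hess a_j|\le CQ,\qquad
|\Hess\theta_j|\le C\left(Q+F^{1/4}|d\theta|^2\right).$$
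\end{sprop}

\begin{demo}
Assertion (i) follows from \eqref{Gest} and the bounds on $H$ and $k$. For
the other two, put $F_0=|P|^2+\alpha(q)$. On $\cT_0$ we have
$F\le F_0\le CF$ and
\begin{equation}\label{Eest}
\partial_sE=2F_0,\qquad |\partial_\rho E|=4|S||\varrho|\le2F_0,\qquad
|\partial_qE|=2\ep|S||D\alpha|\le C\ep F_0 .
\end{equation}

(ii) Outside $\cT$, the Hessian of $\chi_{q_0}$ is the Euclidean metric,
which is at least $Q/4$ on $\cN$. On $\cT$, since $\chi_{q_0}$ and the
coefficients of $g$ depend only on $(p,q)$,
$$\Hess\chi_{q_0}=\Hess^{g_0}\chi_{q_0}
+\half\left(\sqrt m\,\partial_sG+p\cdot\partial_pG
+H^{-1}(q-q_0)\cdot\partial_qG\right).$$
The first term is estimated by \eqref{base}. On $\cT\setminus\cT_0$ the
second term is $\sqrt m\,\partial_SA+O(\ep)$ by \eqref{Gest}, hence at least
$c|d\varphi|^2$ by Lemma \ref{interp}. On $\cT_0$, by \eqref{core} and
\eqref{Eest}, it equals
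$$\big(\sqrt m+O(\ep)\big)F_0\,|d\theta|^2+(\sqrt m+s)|da|^2 .$$

(iii) Outside $\cT_0$ this follows from (i), since $F\ge c$ there. On
$\cT_0$, formula \eqref{core} gives
\begin{equation}\label{hessang}
\Hess a_j=-\frac{2\,ds\,da_j}{1+2s},\qquad
\Hess\theta_j=-\frac{dE\,d\theta_j}{E}-k_j(q)|d\theta|^2 .
\end{equation}
It remains to use $|dE|\le CF(|dp|+|dq|)$ and $|k|\le CF^{1/4}$.
\end{demo}

\subsection{Martingales which remain in $\Sigma$}

\begin{slemma}\label{onSigma}
Let $X$ be a continuous semimartingale in $\Sigma\cap\{|q|<2\}$, with a
continuous determination of the angles for which $a$ is constant in time.
Suppose that $q$ and $\theta+\half\int k(q)\,d\langle\theta\rangle$ are
local martingales, and that
\begin{equation}\label{balance}
\alpha(q)\,d\langle\theta\rangle=b\,d\langle q\rangle .
\end{equation}
Then $X$ is a $\Gamma$-martingale.
\end{slemma}

\begin{demo}
On $\Sigma\cap\{|q|<2\}$ we have $E=1$, $\partial_\rho E=0$ and
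$\partial_qE=0$. On vectors annihilated by $dp$ and $da$, formulas
\eqref{core} and \eqref{hessang} then show that the Hessians of the
coordinates $\rho$, $a$ and $q$ vanish, and that
$$\Hess s=\alpha(q)|d\theta|^2-b|dq|^2,\qquad
\Hess\theta_j=-k_j(q)|d\theta|^2 .$$
So the assumptions give the martingale condition for each coordinate.
\end{demo}

When $|q|$ is close to $1$, condition \eqref{balance} allows a very fast
motion of $\theta$ to be balanced by an ordinary motion of $q$.

\section{The uniqueness property}
\label{sec3}

\subsection{The general method}

In this subsection $\Gamma$ may be any smooth connection on $\R^n$.

\begin{sdefin}
Let $y\in K$. A compact set $D$ containing $y$ is a {\em trap} for $y$ if
the following holds. Whenever $(X^j)$ is a sequence of $K$-valued
$\Gamma$-martingales whose terminal values tend to $y$ in probability, we
have
$$\sup_t\ \dist(X^j_t,D)\longrightarrow0\qquad\hbox{in probability}.$$
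The filtered space and the compact time interval may depend on $j$. The
point $y$ is {\em rigid} if $\{y\}$ is a trap for $y$.
\end{sdefin}

The ball $K$ is a trap. The next lemma reduces a trap by means of a function
which has to be convex only near that trap.

\begin{slemma}\label{cut}
Let $D$ be a trap for $y$. Let $h$ be a smooth function on $\R^n$ such that
$h(y)=0$ and $\Hess h\ge0$ on a neighbourhood of $D$. Then
$D\cap\{h\le0\}$ is a trap for $y$.
\end{slemma}

\begin{demo}
Take $(X^j)$ as in the definition. Let $Y^j$ be $X^j$ stopped at the first
time it is outside an open neighbourhood of $D$ on which $\Hess h\ge0$.
Since $D$ is a trap, $Y^j=X^j$ with probability tending to $1$. The
processes $h(Y^j)$ are uniformly bounded submartingales, and their terminal
values tend to $0$ in probability. By Doob's inequality,
$\sup_th^+(Y^j_t)\to0$ in probability. Hence
$$\sup_t\left(\dist(X^j_t,D)+h^+(X^j_t)\right)\longrightarrow0$$
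in probability. The continuous function $\dist(\cdot,D)+h^+$ vanishes
exactly on $D\cap\{h\le0\}$, and we conclude by compactness of $K$.
\end{demo}

\begin{sprop}\label{unique}
Let $X$ and $X'$ be $K$-valued $\Gamma$-martingales on $[t_0;1]$, for the
same filtration, with $X_1=X'_1$. Suppose that $X$ remains in a compact set
of rigid points, and that $d\langle X\rangle_t\le\lambda\,dt$ for a constant
$\lambda$. Then $X=X'$.
\end{sprop}

\begin{demo}
{\it First Step:} For every $r>0$ there is $\tau>0$ such that, if $u$ is a
deterministic time with $X_u=X'_u$ a.s., then $|X'_t-X_t|\le r$ a.s. for
$t_0\vee(u-\tau)\le t\le u$.

Suppose not. Then there are times $t_j\le u_j$ such that $u_j-t_j\to0$,
$X_{u_j}=X'_{u_j}$, and $|X'_{t_j}-X_{t_j}|>r$ with positive probability.
Choose an event $\Omega_j\in\cG_{t_j}$ of positive probability on which
this inequality holds, and on which $|X_{t_j}-y_j|\le1/j$ for some fixed
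point $y_j$ of the given compact set. Along a subsequence, $y_j$ tends to a
rigid point $y$. The bound on $\langle X\rangle$ gives
$$\E\big[\,|X_{u_j}-X_{t_j}|\ \big|\ \cG_{t_j}\big]\le C\sqrt{u_j-t_j}.$$
Under $\P(\cdot|\Omega_j)$, the processes $(X'_t)_{t_j\le t\le u_j}$ are
therefore $\Gamma$-martingales whose terminal values tend to $y$. For large
$j$ their initial values are at distance at least $r/2$ from $y$. This
contradicts the rigidity of $y$.

{\it Second Step:} For $x,x'\in K$ and $v,v'\in\R^n$, we have
$$|\Gamma(x')(v',v')-\Gamma(x)(v,v)|
\le C\left(|x'-x||v|^2+|v||v'-v|+|v'-v|^2\right).$$
If $|x'-x|\le r=1/(2C)$, Young's inequality then gives
$$|v'-v|^2-(x'-x)\cdot\big(\Gamma(x')(v',v')-\Gamma(x)(v,v)\big)
\ge-C'|x'-x|^2|v|^2 .$$
Take the $\tau$ associated with this $r$, and suppose that $X_u=X'_u$. By
It\^o's formula, $e^{C'\lambda t}|X'_t-X_t|^2$ is a bounded submartingale on
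$[t_0\vee(u-\tau);u]$. Its terminal value is $0$, so it vanishes. Starting
from $u=1$, we reach $t_0$ in finitely many steps.
\end{demo}

\subsection{A family of test functions}

We return to the connection of Section \ref{sec2}. Fix a point $y\in\Sigma$,
with coordinates $(\theta_y,a_y,q_y)$, such that $1<|q_y|<2$. The constants
$c$ and $C$ below are independent of $y$ and of the parameters $N$ and
$\delta$. Define the depth of a point $x$ by
$$\pi(x)=\chi_{q_y}(y)-\chi_{q_y}(x).$$
By \eqref{chi} and $\sqrt m\le2$,
\begin{equation}\label{depth}
\pi+\half|q-q_y|^2\le2|p|\qquad\hbox{on }\cN .
\end{equation}
Thus $F$ is at least of order $\delta^2/\ep^2$ at depth $\delta$. This amount
of convexity can absorb a bump of height $\delta$ whose length is of order
$\ep/\sqrt\delta$ in the variable $\theta$, and whose width is of order
$\sqrt\delta$ in the variable $a$. For small $\delta$ the bump winds many
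times around the torus. However, the product of its length and width is of
order $\ep$ for every $\delta$, so by Lemma \ref{lattice} it never overlaps
itself.

To make this precise, fix smooth functions $\psi(\xi)$, $\xi\in\R^m$, and
$\omega(p)$, with values in $[0;1]$, such that
$$\psi(\xi)=1-\frac{|\xi|^2}8\ \hbox{ if }|\xi|\le2,\qquad
\psi(\xi)\le\frac78\ \hbox{ if }|\xi|\ge1,\qquad
\psi(\xi)=0\ \hbox{ if }|\xi|\ge3,$$
$$\omega(p)=1\ \hbox{ if }|p|\le1/4,\qquad\omega(p)=0\ \hbox{ if }|p|\ge1/3 .$$
Put $R_1=17R$ and $c_2=\min(64^{-2},R_1^{-2})$. Let $N\ge R_1$ be a large
number, and assume that $36N^2\ep<1$. For $0<\delta\le R_1\ep$, let
$$L=\frac{N\ep}{\sqrt\delta},\qquad\ell=N\sqrt\delta,\qquad
\xi_\delta=\left(\frac{\theta-\theta_y}L,\ \frac{a-a_y}\ell\right).$$
At a point of $\cN$, the vector $\xi_\delta$ depends on the determination of
the angles. Two determinations with $|\xi_\delta|\le3$ differ by an element
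$(\theta,a)$ of $\Lambda$ with $|\theta||a|\le36L\ell=36N^2\ep<1$, so they
coincide. We can therefore define a smooth function on $\R^n$ by
$$B_\delta=\delta\,\omega(p)\,\psi(\xi_\delta)$$
at the points of $\cN$ where such a determination exists, and $B_\delta=0$
elsewhere. Our test function is
$$h_\delta=\delta-\pi-B_\delta .$$
It satisfies $h_\delta(y)=0$. At a point of $\cN$ where $h_\delta\le0$, the
choice of $\psi$ gives the alternative
\begin{equation}\label{altern}
\hbox{either $|\xi_\delta|\le1$ for some determination,\quad or }\
\pi\ge\delta/8 .
\end{equation}

\begin{slemma}\label{bump}
One can choose $N$, and then $\ep_0>0$, independently of $y$, so that the
following holds for $\ep\le\ep_0$ and $0<\delta\le R_1\ep$. The form
$\Hess h_\delta$ is positive definite outside $\cN$, and at every point of
$\cN$ which satisfies one of the conditions

\noi (a) $F\ge c_2\delta^2/\ep^2$;

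\noi (b) $|\xi_\delta|\le2$ for some determination of the angles.
\end{slemma}

\begin{demo}
We have $\Hess h_\delta=\Hess\chi_{q_y}-\Hess B_\delta$, which is the
Euclidean metric outside $\cN$. Put
$$\mu=\frac\delta{L^2}=\frac{\delta^2}{N^2\ep^2}\le1,\qquad
\nu=\sqrt{N\ep}\le1 .$$
Then $\delta=\nu^2\sqrt\mu\le\nu$, and
$$\frac\delta L=\nu\mu^{3/4},\qquad\frac\delta\ell\le\nu,\qquad
\delta\,|d\xi_\delta|^2=\mu|d\theta|^2+N^{-2}|da|^2 .$$
By the chain rule, $\Hess(\delta\psi(\xi_\delta))$ differs from
$\delta D^2\psi(d\xi_\delta,d\xi_\delta)$ by at most
$$C\,\frac\delta L\sum_j|\Hess\theta_j|+C\,\frac\delta\ell\sum_j|\Hess a_j|
\le C\nu\left(Q+\mu^{3/4}F^{1/4}|d\theta|^2\right),$$
where we used Proposition \ref{hess}(iii). Note that
$\mu^{3/4}F^{1/4}\le\mu+F$. The terms of $\Hess B_\delta$ which contain
derivatives of $\omega$ occur only where $F=1$. They are bounded by
$C(\delta+\delta/L+\delta/\ell)Q\le C\nu Q$. Altogether, on the support of
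$B_\delta$,
\begin{equation}\label{hessB}
\left|\Hess B_\delta-\omega\,\delta\,D^2\psi(d\xi_\delta,d\xi_\delta)\right|
\le C\nu\left(Q+\mu|d\theta|^2\right).
\end{equation}

Under (a), the form $Q$ is positive definite and $\mu\le F/(c_2N^2)$. Hence
\eqref{hessB} and Proposition \ref{hess}(ii) give
$$\Hess h_\delta\ge\left(c_1-CN^{-2}-C\nu\right)Q .$$
We fix $N$ so that $CN^{-2}\le c_1/2$. The right side is then positive
definite for small $\ep$.

Under (b) we may suppose $|p|<1/4$, since otherwise $F=1$ and (a) holds. Then
$\omega=1$ and $D^2\psi=-\frac14{\rm Id}$, so that
$$\Hess h_\delta\ge c_1Q+\frac\mu4|d\theta|^2
-C\nu\left(Q+\mu|d\theta|^2\right).$$
This too is positive definite for small $\ep$.
\end{demo}

\subsection{Rigidity}

\begin{stheorem}\label{rigid}
If $\ep$ is small enough, every point $y\in\Sigma$ with $1<|q_y|<2$ is
rigid.
\end{stheorem}

\begin{demo}
{\it First Step:} The function $-\pi$ is convex, so $D_0=K\cap\{\pi\ge0\}$
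is a trap for $y$ by Lemma \ref{cut}. If $x\in D_0$ and $p=0$, then $q=q_y$
by \eqref{depth}, and $\alpha(q)>0$. By compactness, $F$ has a positive
lower bound $F_y$ on $D_0\cap\cN$. Put
$$\delta_j=4^{j-J}R_1\ep,\qquad
D_{j+1}=D_j\cap\{h_{\delta_j}\le0\}\qquad(0\le j\le J),$$
where the integer $J$ is so large that $c_2\delta_0^2/\ep^2\le F_y$. This is
the only choice in the proof which depends on $y$.

{\it Second Step:} $\Hess h_{\delta_j}$ is positive definite on $D_j$ for
$0\le j\le J$.

It is enough to check (a) or (b) of Lemma \ref{bump} at each point of
$D_j\cap\cN$. For $j=0$, condition (a) holds by the choice of $J$. For
$j\ge1$, apply \eqref{altern} with $\delta=\delta_{j-1}$. Passing from
$\delta_{j-1}$ to $\delta_j$ halves $L$ and doubles $\ell$. So if
$|\xi_{\delta_{j-1}}|\le1$, then $|\xi_{\delta_j}|\le2$, and (b) holds.
Otherwise $\pi\ge\delta_j/32$, and $|p|\ge\delta_j/64$ by \eqref{depth}.
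In that case
$$F\ge\min\left(1,\frac{\delta_j^2}{64^2\ep^2}\right)
\ge c_2\frac{\delta_j^2}{\ep^2},$$
and (a) holds.

Positive definiteness extends to a neighbourhood of $D_j$. By Lemma
\ref{cut} and induction, $D_{J+1}$ is a trap for $y$.

{\it Third Step:} Let $x\in D_{J+1}\cap\cT$. By \eqref{depth},
$$0\le\pi\le2R\ep<\delta_J/8,\qquad|q-q_y|^2\le4R\ep .$$
So \eqref{altern} provides a determination with $|\xi_{\delta_J}|\le1$. For
$\delta=\delta_J=R_1\ep$, both $L$ and $\ell$ are at most $CN\sqrt\ep$.
Since $|p|\le R\ep$, we obtain $|x-y|\le CN\sqrt\ep$.

Now take $h(x)=|x-y|^2/2$, for which
$$\Hess h(x)(v,v)=|v|^2-(x-y)\cdot\Gamma(x)(v,v).$$
By Proposition \ref{hess}(i), this form is positive definite outside $\cT$.
It is also positive definite on $D_{J+1}\cap\cT$ if $\ep$ is small. A last
application of Lemma \ref{cut} shows that $D_{J+1}\cap\{h\le0\}=\{y\}$ is a
trap.
\end{demo}

From now on $\ep$ is fixed so that Theorem \ref{rigid} holds.

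\section{Nonexistence results}
\label{sec4}

Assertion (i) of both main theorems is Proposition \ref{hess}(ii) with
$q_0=0$. The other assertions rest on the following consequence of
Section \ref{sec3}.

\subsection{Reduction of the problem}

\begin{sprop}\label{reduce}
Let $0\le t_*<1$, and let $(X_t)_{t_*<t\le1}$ be a process such that, for
every $t_0\in\,]t_*;1[$,

\noi (a) $X$ is a $\Gamma$-martingale on $[t_0;1]$, and
$d\langle X\rangle_t/dt$ is bounded there;

\noi (b) on $[t_0;1]$, $X$ remains in a compact subset of
$\Sigma\cap\{1<|q|<2\}$.

\noi Then, on each of these intervals, $X$ is the only $\Gamma$-martingale
of class (D) with terminal value $X_1$. If moreover
$\int_{t_*}^1d\langle X\rangle_t=\infty$, there is no such martingale on
$[t_*;1]$.
\end{sprop}

\begin{demo}
The first assertion follows from Lemma \ref{bound}, Proposition \ref{unique}
and Theorem \ref{rigid}. A martingale of class (D) on $[t_*;1]$ with
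terminal value $X_1$ would thus coincide with $X$ on $]t_*;1]$. But the
quadratic variation of a semimartingale on a compact interval is finite.
\end{demo}

\subsection{The smooth Markovian example}
\label{secB}

Here $m=4$. Let $\beta_t=\beta_0+W^1_t$, where $\beta_0$ is any
$\cG_0$-measurable real variable. For $0<t\le1$, let $X_t$ be the point of
$\Sigma$ with coordinates
\begin{equation}\label{explicit}
q_t=e^{i\beta_t+t/2},\qquad\theta_t=\frac{q_t}{t^2},\qquad a_t=0 .
\end{equation}
Then $X_1=\Phi(\beta_1)$, where $\Phi(r)$ is the point of $\Sigma$ with
$q=\theta=e^{ir+1/2}$ and $a=0$. The map $\Phi$ is smooth and
$2\pi$-periodic.

We have $dq_t=iq_t\,dW^1_t$ and $|q_t|^2=e^t$. Therefore $1<|q_t|<2$, and
$$\alpha(q_t)=bt^4,\qquad k(q_t)=4te^{-t}q_t,\qquad
d\langle q\rangle_t=e^t\,dt,\qquad d\langle\theta\rangle_t=\frac{e^t}{t^4}\,dt .$$
So \eqref{balance} holds. Moreover
$$d\theta_t=\frac{iq_t}{t^2}\,dW^1_t-\frac{2q_t}{t^3}\,dt
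=\frac{iq_t}{t^2}\,dW^1_t-\half k(q_t)\,d\langle\theta\rangle_t .$$
By Lemma \ref{onSigma}, $X$ is a $\Gamma$-martingale on every interval
$[t_0;1]$ with $t_0>0$. The Euclidean metric induces
$|d\theta|^2+|da|^2+|dq|^2$ on $\Sigma$, so that
\begin{equation}\label{speed}
d\langle X\rangle_t=e^t(1+t^{-4})\,dt .
\end{equation}
Proposition \ref{reduce} applies with $t_*=0$. Taking $\beta_0=0$ proves
Theorem \ref{thB}.

\subsection{The Riemannian example}

Here $m=2$ and $k=0$, so $\theta$ must move without drift. We need a process
on the torus which has been running along the foliation for an infinite
intrinsic time, and which is nevertheless adapted to $(\cF_t)$. It is
obtained by successive reflection couplings, as in the work of \'Emery and
Schachermayer \cite{es} on circular Brownian motion.

Let $\iota:\R\to\R^2/\Lambda$ be the homomorphism
$\iota(\theta)=(\theta,0)$; its image is dense. Put
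$\sigma(t)=e^{t/2}/t^2$.

\begin{slemma}\label{coupling}
In the filtration of $W^1$, there are a continuous adapted process
$(\Theta_t)_{0<t\le1}$ in $\R^2/\Lambda$ and a predictable process $\kappa$
with values $\pm1$, such that
$$\Theta_t=\Theta_u+\iota\left(\int_u^t\kappa_r\,\sigma(r)\,dW^1_r\right),
\qquad0<u\le t\le1 .$$
\end{slemma}

\begin{demo}
For $j\ge1$, choose $l_j$ so that every point of the torus is within
$2^{-j}$ of $\iota([-l_j;l_j])$. Whatever the predictable sign $\kappa$, the
process $2\int\kappa\sigma\,dW^1$ is a Brownian motion run with the
deterministic clock $4\int\sigma^2dt$. Since $\int_0^1\sigma^2dt=\infty$, we
can choose times $1=u_0>u_1>\cdots$, tending to $0$, with the following
property. With probability at least $1-2^{-j}$, the process
$2\int_{u_j}^t\kappa\sigma\,dW^1$ visits both $l_j$ and $-l_j$ before time
$u_{j-1}$.

We define by induction pairs $(\Theta^j,\kappa^j)$ which satisfy the required
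relation on $[u_j;1]$, with $\Theta^j_{u_j}=0$. Take $\kappa^1=1$. Given
$\kappa^j$, put
$$\kappa^{j+1}=1\hbox{ on }]u_{j+1};u_j],\qquad
\kappa^{j+1}=-\kappa^j\hbox{ on }]u_j;\tau_j],\qquad
\kappa^{j+1}=\kappa^j\hbox{ on }]\tau_j;1].$$
Here $\tau_j$ is the first time $t\in[u_j;u_{j-1}]$ at which
$$\Theta^{j+1}_{u_j}-\iota\left(2\int_{u_j}^t\kappa^j\sigma\,dW^1\right)$$
is within $2^{-j}$ of $0$, and $\tau_j=u_{j-1}$ if there is no such time.

The last displayed quantity is $\Theta^{j+1}_t-\Theta^j_t$ for
$u_j\le t\le\tau_j$, and this difference is constant after $\tau_j$. So with
probability at least $1-2^{-j}$, the two processes are within $2^{-j}$ of
each other on $[u_{j-1};1]$. Besides, $\kappa^{j+1}=\kappa^j$ on
$]u_{j-1};1]$. On every interval $[u;1]$ with $u>0$, the sequence $\kappa^j$
is thus eventually constant, and $\Theta^j$ converges uniformly a.s. by the
Borel--Cantelli lemma. The limits have the stated properties.
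\end{demo}

For $0<t\le1$, let $X_t$ be the point of $\Sigma$ with angles $\Theta_t$ and
with $q_t=e^{iW^1_t+t/2}$. On any interval $[t_0;1]$ with $t_0>0$, take a
continuous adapted determination of the angles. Then $a$ is constant,
$\theta$ and $q$ are local martingales, and
$$\alpha(q_t)\,d\langle\theta\rangle_t=bt^4\sigma(t)^2\,dt
=b\,d\langle q\rangle_t .$$
By Lemma \ref{onSigma}, $X$ is a $\Gamma$-martingale on this interval, and
\eqref{speed} holds again. So $X$ satisfies all the assumptions of
Proposition \ref{reduce} with $t_*=0$.

We can now prove assertions (ii) and (iii) of Theorem \ref{thA}. Let $V$ be
a $K$-valued $\cF_1$-measurable variable, and put $t_j=1-2^{-j}$ for
$j\ge1$. Apply the above construction to the Brownian motion
$$\left(2^{j/2}\big(W^1_{t_j+2^{-j}u}-W^1_{t_j}\big)\right)_{0\le u\le1},$$
and return to the original time $t=t_j+2^{-j}u$. This gives a process $X^j$
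which satisfies the assumptions of Proposition \ref{reduce} with $t_*=t_j$.

Choose disjoint events $\Omega_j\in\cF_{1/2}$ of positive probability, whose
union has probability as small as we like. Set $U=X^j_1$ on $\Omega_j$, and
$U=V$ outside these events. Suppose that $X'$ is a $\Gamma$-martingale of
class (D) on $[t;1]$ with $X'_1=U$, and take $j$ such that $t_j\ge t$. Since
$\Omega_j\in\cG_{t_j}$, both $X'$ and $X^j$ keep their martingale properties
after time $t_j$ under $\P(\cdot|\Omega_j)$. Under this probability they have
the same terminal value, which contradicts Proposition \ref{reduce}.
Theorem \ref{thA} is proved.

\section{Applications and related PDEs}
\label{sec5}

\subsection{A parabolic system without global weak solution}

Let $\Gamma$ and $\Phi$ be as in Subsection \ref{secB}. On the torus
$\T^d=(\R/2\pi\Z)^d$, consider the heat flow
\begin{equation}\label{flow}
\frac{\partial u}{\partial t}=\half\Delta u
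+\half\sum_{i=1}^d\Gamma(u)(\partial_iu,\partial_iu),\qquad
u(0,r)=\Phi(r_1).
\end{equation}
By a weak solution on $[0;1]$ we mean a map $u\in L^2(0,1;H^1(\T^d;\R^n))$
which satisfies \eqref{flow}, initial condition included, against the test
functions of $C_c^\infty([0;1[\,\times\T^d)$. No boundedness, continuity or
energy inequality is required.

\begin{stheorem}
For every $d\ge1$, problem \eqref{flow} has a smooth $K$-valued solution on
$[0;1[\,\times\T^d$, whose gradient blows up at every point:
$$|\nabla u(t,r)|^2=e^{1-t}\left(1+(1-t)^{-4}\right).$$
The problem has no weak solution on $[0;1]$.
\end{stheorem}

\begin{demo}
The process \eqref{explicit} has the form $X_t=u(1-t,\beta_t)$ with $u$
smooth, and it is a $\Gamma$-martingale for every value of $\beta_0$. By
It\^o's formula, $(t,r)\mapsto u(t,r_1)$ solves \eqref{flow}. Its gradient is
given by \eqref{speed}.

Now let $u$ be any weak solution on $[0;1]$, and put
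$\phi=\half\sum_i\Gamma(u)(\partial_iu,\partial_iu)$, which is integrable.
Let a superscript $l$ denote convolution in space with a sequence of
mollifiers. Then $u^l$ has a version which is absolutely continuous in time
with values in $C^2(\T^d)$, and $\partial_tu^l=\half\Delta u^l+\phi^l$.

Let $Y_t=Y_0+W_t$, where $Y_0$ is uniform on $\T^d$ and independent of $W$.
We work in the filtration generated by $Y_0$ and $W$. It\^o's formula gives
$$u^l(1-t,Y_t)=u^l(0,Y_1)+\int_t^1\phi^l(1-t',Y_{t'})\,dt'
-\int_t^1\nabla u^l(1-t',Y_{t'})\,dW_{t'} .$$
Each $Y_t$ is uniformly distributed, $\phi^l\to\phi$ in $L^1$, and
$\nabla u^l\to\nabla u$ in $L^2$. So the right side converges, for the norm
$\E\sup_t|\cdot|$, to a continuous adapted process $X'$. Looking at the left
side, we see that $X'_t=u(1-t,Y_t)$ for almost every $t$. Hence $X'$ solves
$(M)$ on $[0;1]$, with $Z_t=\nabla u(1-t,Y_t)$ and terminal value
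$\Phi(Y^1_1)$, and it is of class (D). This contradicts Subsection
\ref{secB}, applied with $\beta_0=Y_0^1$.
\end{demo}

\subsection{Comments on the hypotheses}

{\bf Remark 1.} The constant $1$ on the right side of \eqref{onesided} is
the exact threshold for Markovian existence. If $\Gamma$ is multiplied by any
number in $[0;1[$, then $|x|^2$ becomes strictly convex, and the results of
\cite{xz} give a bounded martingale on $[0;1]$ with the same terminal value
$\Phi(W^1_1)$. So the strict inequality in the definition of a Lyapunov
function cannot be replaced by a weak one. In our examples it degenerates
only on the torus $\{p=0,|q|=1\}$, and only in the directions of $\theta$.

\medskip
\noi{\bf Remark 2.} The manifold of Theorem \ref{thA} contains no closed
geodesic and no harmonic sphere (compare \cite{br}). Indeed, let $u$ be a
harmonic map into it from a closed connected manifold. Then $|u|^2$ is
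subharmonic, hence constant. By Proposition \ref{hess}(ii), either $u$ is
constant, or it takes its values in $\{p=0,|q|=1\}$ and $da\circ du=0$. In
the second case $\theta\circ u$ has no periods, by Lemma \ref{lattice}. It is
then a harmonic function, and $u$ is again constant. Nonexistence is
therefore not caused by the usual obstructions to the regularity of harmonic
maps.

\medskip
\noi{\bf Remark 3.} We do not claim that the dimensions $6$ and $10$ are
optimal. We also do not know whether a Riemannian example exists with a
terminal value which is a Lipschitz function of the Brownian path. The
mechanism of Theorem \ref{thB} cannot provide one, since for a Levi-Civita
connection the energy decreases along the flow \eqref{flow}.

\end{document}
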